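\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{conj}[theo]{Conjecture}

\title{On the Hilbert property for hyper-K\"ahler varieties with two Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract} Conjectures of Campana and Corvaja-Zannier predict that Hilbert's irreducibility theorem holds on any projective hyper-K\"ahler variety, after a finite extension of its field of definition. We prove this, in every dimension, when there are at least two Lagrangian fibrations and the divisors which are vertical for all fibrations have simply connected complement. In each known deformation type, this settles the conjecture for Picard number at least $5$, and for Picard number at least $3$ if there is an isotropic class, apart from finitely many Picard lattices. These results follow from a criterion for simply connected varieties with several fibrations into abelian varieties.
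\end{abstract}

\section{Introduction}
A variety $X$ over a finitely generated field $k$ of characteristic $0$ has the {\it Hilbert property} \cite{serretopics} if, for any finite collection of dominant generically finite morphisms $f_j:Y_j\rightarrow X$ of degree $\geq 2$ with $Y_j$ integral, the set
$$X(k)\setminus \bigcup_j f_j(Y_j(k))$$
is Zariski dense in $X$. For the projective space, this is Hilbert's irreducibility theorem. The property is birational and persists under finite extensions of $k$. One says that $X$ has the {\it potential} Hilbert property if it holds over some finite extension.

Corvaja and Zannier \cite{CZ} showed that a smooth projective variety with the Hilbert property over a number field is algebraically simply connected, and asked whether this is the only obstruction once rational points are dense. On the other hand, rational points on a variety of Kodaira dimension $0$ are expected to become dense over a finite extension \cite{campana}. For hyper-K\"ahler manifolds, which are simply connected, this gives the following statement (see also \cite{CDJLZ}).

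\begin{conj}\label{conjmain} (Campana, Corvaja-Zannier) A projective hyper-K\"ahler variety over $k$ has the potential Hilbert property.
\end{conj}

\begin{rema}{\rm The usual proofs of potential density start from one subvariety with many rational points and move it by a rational self-map, or along the fibers of one abelian fibration. The points so obtained typically lift to finitely many covers of $X$, namely the self-map, or the base change of the fibration to a multisection. They say nothing then about Conjecture \ref{conjmain}.}
\end{rema}

For $K3$ surfaces, the first example is the quartic $x^4+y^4=z^4+w^4$, treated in \cite{CZ} by means of two genus $1$ fibrations. Demeio \cite{demeio} turned this argument into a general criterion for surfaces. Gvirtz-Chen and Mezzedimi used it to prove the conjecture for $K3$ surfaces of large Picard number outside a finite list of Picard lattices \cite{GM1}, and then for $K3$ surfaces with two elliptic fibrations \cite{GM2}. In higher dimension, the Hilbert property has been studied for Kummer varieties of Jacobians in \cite{GH}. For hyper-K\"ahler varieties of dimension $\geq 4$, leaving aside those built from a surface which already has the property, the results we know of concern only the density of rational points, see \cite{HT}, \cite{AV}, \cite{fourfolds}.

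Our purpose is to prove Conjecture \ref{conjmain} in arbitrary dimension in the presence of two Lagrangian fibrations. We fix an embedding $\overline{k}\subset\mathbb{C}$. The lattice ${\rm NS}(X)$, its rank $\rho(X)$ and the Beauville-Bogomolov form $q$ are those of $X_\mathbb{C}$.

\begin{Defi}\label{defilag} A primitive class $l\in{\rm NS}(X)$ is {\rm Lagrangian} if there are a projective hyper-K\"ahler manifold $X'$ birational to $X_\mathbb{C}$ and a Lagrangian fibration $\pi:X'\rightarrow B$, such that a positive multiple of $l$ corresponds to the pull-back of an ample class on $B$. We denote by $Z_X\subset X_\mathbb{C}$ the union of the prime divisors which are $q$-orthogonal to all Lagrangian classes.
\end{Defi}

When there are at least two Lagrangian classes, this is a finite union of divisors of negative square (Lemma \ref{lemmahk}). Our main result is the following.

\begin{theo}\label{theomain} Let $X$ be a projective hyper-K\"ahler variety over $k$ with at least two Lagrangian classes. If $X_\mathbb{C}\setminus Z_X$ is simply connected, for example if $Z_X$ is empty, then $X$ has the potential Hilbert property.
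\end{theo}

No assumption is made here on the deformation type or on the singular fibers, and the fibrations need not have sections. For the known deformation types, namely $K3^{[n]}$, generalized Kummer, OG6 and OG10, Lagrangian classes have a numerical characterization, and we get the following.

\begin{theo}\label{theoknown} Fix one of the known deformation types. There is a finite set $\mathcal{F}$ of isometry classes of lattices with the following property. Let $X$ be a projective hyper-K\"ahler variety of this type over $k$, such that ${\rm NS}(X)$ contains a nonzero isotropic class (this is automatic if $\rho(X)\geq5$). Then $X$ has the potential Hilbert property in each of the following cases.
\begin{enumerate}
\item\label{casenoexc} $X_\mathbb{C}$ contains no prime divisor of negative square.
\item\label{caserho3} $\rho(X)\geq 3$ and ${\rm NS}(X)\notin\mathcal{F}$.
\end{enumerate}
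\end{theo}

\begin{coro}\label{corodense} In any moduli space of polarized hyper-K\"ahler manifolds of known deformation type, the members of Picard number $2$ which satisfy Conjecture \ref{conjmain} are dense for the Euclidean topology.
\end{coro}

\begin{ex}{\rm On a fourfold of $K3^{[2]}$ type, the class of a prime divisor of negative square is a multiple of a class of square $-2$ (see \cite[Section 9]{markman}). Hence case \ref{casenoexc} applies when ${\rm NS}(X)$ is the hyperbolic plane with its form multiplied by an integer $m\geq 2$. For $m=2$, this covers the very general member of the $19$-dimensional family of double EPW quartics of \cite{IKKR}.}
\end{ex}

\begin{rema}{\rm We do not prove Conjecture \ref{conjmain} in full. Our method does not apply when there is at most one Lagrangian class, in particular when $\rho(X)=1$. To our knowledge this case is open already for $K3$ surfaces.}
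\end{rema}

The symplectic form plays no role in the arithmetic part of the proof, which takes place in the following setting.

\begin{Defi}\label{defifib} An {\rm abelian fibration} on a smooth variety $X$ over $k$ is a birational map $X\dashrightarrow P$, where $\pi:P\rightarrow B$ is a torsor under an abelian scheme over a smooth variety $B$. A prime divisor $D$ of $X_{\overline{k}}$ is {\rm horizontal} for $\pi$ if the birational map is an isomorphism near the generic point of $D$ and $D$ dominates $B$.
\end{Defi}

\begin{theo}\label{theogeneral} Let $X$ be a smooth quasi-projective variety over $k$, with abelian fibrations $\pi_1,\ldots,\pi_r$. Assume that

(i) every prime divisor of $X_{\overline{k}}$ is horizontal for at least one $\pi_i$;

(ii) the \'etale fundamental group of $X_{\overline{k}}$ is trivial.

\noindent Then $X$ has the potential Hilbert property.
\end{theo}

For surfaces, these are the hypotheses of Demeio's criterion, and the idea of moving points alternately along different fibrations comes from \cite{CZ} and \cite{demeio}. The arguments there use Faltings' theorem for covers of a fiber, and the fact that a non-torsion point generates a dense subgroup of an elliptic curve. We replace the first input by the theorem of \cite{CDJLZ} on ramified covers of abelian varieties. The second one fails in higher dimension. We use instead a Galois-theoretic condition on a point which forces it to generate all the fibers through it, and which is preserved by suitable congruences. The remaining difficulty is that a move along one fibration can undo what was gained along another. We show that it does not decrease the union of the conjugates of the decomposition group, and conclude by Jordan's theorem.

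Theorem \ref{theogeneral} is proved in Section \ref{secab}, and the hyper-K\"ahler statements are deduced from it in Section \ref{sechk}. Varieties are geometrically integral, and $k$ is always finitely generated over $\mathbb{Q}$.

\section{The Hilbert property for varieties with several abelian fibrations}\label{secab}
In this section we prove Theorem \ref{theogeneral}. The Diophantine input is the following result of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.

\begin{theo}\label{theoCDJLZ} \cite[Theorem 1.3]{CDJLZ} Let $A$ be an abelian variety over $k$ and $\Omega\subset A(k)$ a Zariski dense subgroup. Let $f_j:Y_j\rightarrow A$ be finitely many finite surjective morphisms, with $Y_j$ normal and integral, none of which is \'etale. Then some coset of a finite index subgroup of $\Omega$ is disjoint from all the sets $f_j(Y_j(k))$.
\end{theo}

We will also use Jordan's theorem, which says that a finite group is not the union of the conjugates of a proper subgroup.

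Let $\pi_i:P_i\rightarrow B_i$ be the given torsors and $A_i\rightarrow B_i$ the corresponding abelian schemes. Shrinking $B_i$ does not change the horizontal divisors. A closed point of degree $d_i$ of the generic fiber of $\pi_i$, with geometric points $p_1,\ldots,p_{d_i}$, gives a map $x\mapsto\sum_j(x-p_j)$. After shrinking $B_i$, we thus have a $B_i$-morphism $\tau_i:P_i\rightarrow A_i$ such that
\begin{equation}\label{eqtau} \tau_i(x+a)=\tau_i(x)+d_i\,a.
\end{equation}
We fix a dense open set $U\subset X$ which the birational maps identify with an open set of every $P_i$. The morphisms $\pi_i:U\rightarrow B_i$ are smooth, and their nonempty fibers are geometrically irreducible.

\subsection{Chains of fibers}
We work over $\overline{k}$ in this subsection. For a subset $S\subset U$, let $s_i(S)=U\cap\pi_i^{-1}(\pi_i(S))$. We call $S$ {\it saturated} if $s_i(S)=S$ for all $i$. As $\pi_i$ is open, closures in $U$ satisfy
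\begin{equation}\label{eqclosure} s_i(\overline{S})\subset\overline{s_i(S)}.
\end{equation}
The next lemma is a simple case of the quotient constructions of Campana and Koll\'ar-Miyaoka-Mori.

\begin{lemm}\label{lemmachain} There is a dense open set $U'\subset U$ such that the only saturated closed subset of $U$ meeting $U'$ is $U$.
\end{lemm}
\begin{proof} Let $s=s_r\circ\cdots\circ s_1$. Let $\mathcal{C}_j\subset U^{rj+1}$ be the variety of sequences $(x_0,\ldots,x_{rj})$ such that $\pi_i(x_{\nu-1})=\pi_i(x_\nu)$ whenever $\nu\equiv i$ mod $r$. The projection $x_0:\mathcal{C}_j\rightarrow U$ is a composition of smooth surjective morphisms with irreducible fibers, so its fibers are irreducible. The set $s^j(\{x\})$ is the image of the fiber over $x$ by the last projection. Its closure $R_j(x)$ is thus irreducible, and it increases with $j$. By (\ref{eqclosure}), $R_j(x)$ is saturated as soon as $R_j(x)=R_{j+1}(x)$. Hence, for $\delta={\rm dim}\,X$, $R(x):=R_\delta(x)$ is the smallest saturated closed subset containing $x$.

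Let $\overline{X}$ be a projective compactification of $X$, and $\mathcal{R}\subset U\times\overline{X}$ the closure of the image of $\mathcal{C}_\delta$ by the first and last projections. Over a dense open set $U'\subset U$, $\mathcal{R}$ is flat and its fiber over $x$ is the reduced closure of $R(x)$. This defines a morphism $h:U'\rightarrow{\rm Hilb}(\overline{X})$. If $x,\,y\in U'$ lie in the same fiber of some $\pi_i$, then $R(x)=R(y)$ by minimality, so $h(x)=h(y)$.

If $h$ were not constant, we would obtain a nonconstant rational function on $X$ which is constant on the general fibers of every $\pi_i$. A component of a general level set of this function would be horizontal for no $\pi_i$, contradicting (i). So $h$ is constant. As $x\in R(x)$, it follows that $R(x)=U$ for all $x\in U'$.
\end{proof}

Intersecting $U'$ with its Galois conjugates, we can assume that it is defined over $k$.

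\subsection{Congruences and decomposition groups}\label{seccong}
Choose a regular finitely generated ring $R$ with fraction field $k$, over which the abelian schemes $A_i\rightarrow B_i$, the torsors $P_i$, the morphisms $\tau_i$ and the open immersions $U\subset P_i$ all spread out. Let $\mathcal{U}$ be the model of $U$. A point $x\in U(k)$ extends to a section of $\mathcal{U}$ over a dense open set of ${\rm Spec}\,R$. For a finite set $\Sigma$ of closed points of this open set, let
$$\mathcal{N}(x,\Sigma)=\{y\in U(k)\ |\ y\in\mathcal{U}(R_\mathfrak{m})\ {\rm and}\ y\equiv x\ {\rm mod}\ \mathfrak{m},\ {\rm for\ all}\ \mathfrak{m}\in\Sigma\}.$$
These sets are the basis of a topology on $U(k)$. The words ``open'' and ``neighborhood'', when applied to subsets of $U(k)$, refer to this topology.

\begin{lemm}\label{lemmamove} Let $\mathcal{W}$ be a neighborhood of $x\in U(k)$. There is an integer $m>0$ such that $x+jm\,\tau_i(x)\in\mathcal{W}$ for all $j\in\mathbb{Z}$ and all $i$.
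\end{lemm}
\begin{proof} We can assume $\mathcal{W}=\mathcal{N}(x,\Sigma)$. For $\mathfrak{m}\in\Sigma$, the reduction of $\tau_i(x)$ is a point of an abelian variety over the finite field $R/\mathfrak{m}$. Let $m$ annihilate all these points. Then $x+jm\,\tau_i(x)$ is an $R_\mathfrak{m}$-point of the model of $P_i$ with the same reduction as $x$. It lies in the open set $\mathcal{U}$ because $R_\mathfrak{m}$ is local.
\end{proof}

Let now $L$ be a finite Galois extension of $k(X)$ with group $G$. (We do not assume that $k$ is algebraically closed in $L$.) Let $V\subset U$ be a dense Zariski open set whose normalization $\widetilde{V}$ in $L$ is \'etale over $V$. For $x\in V(k)$ and $w\in\widetilde{V}(\overline{k})$ above $x$, the decomposition group is
$$G_x=\{g\in G\ |\ gw\in{\rm Gal}(\overline{k}/k)\,w\}.$$
It depends on $w$ only up to conjugation, and $G_x=G$ if and only if the fiber $\widetilde{V}_x$ is integral. We set
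$$C(x)=\bigcup_{g\in G}g\,G_x\,g^{-1}.$$
By Jordan's theorem, $C(x)=G$ is equivalent to $G_x=G$.

\begin{lemm}\label{lemmasemicont} Any $x\in V(k)$ has a neighborhood contained in $V(k)$, all of whose points $y$ satisfy $C(y)\supset C(x)$. In particular, $V(k)$ and $\{x\in V(k)\ |\ G_x=G\}$ are open.
\end{lemm}
\begin{proof} The cover $\widetilde{V}$ extends to a $G$-torsor over an open set $\mathcal{V}\subset\mathcal{U}$ with generic fiber $V$, and $x$ extends to a section of $\mathcal{V}$ over a dense open set $T\subset{\rm Spec}\,R$. The monodromy group of the induced torsor on $T$ is $G_x$. By the Chebotarev theorem for arithmetic schemes \cite{serrezeta}, each $g\in G_x$ is conjugate to the Frobenius element at some closed point $\mathfrak{m}_g\in T$. Let $\Sigma=\{\mathfrak{m}_g,\ g\in G_x\}$ and $y\in\mathcal{N}(x,\Sigma)$.

For each $g$ we have $y\in\mathcal{V}(R_{\mathfrak{m}_g})$, so $y\in V(k)$. The torsors on ${\rm Spec}\,R_{\mathfrak{m}_g}$ induced by $x$ and $y$ have the same closed fiber. As $R_{\mathfrak{m}_g}$ is normal, ${\rm Gal}(\overline{k}/k)$ surjects onto the fundamental group of its spectrum. Hence $G_y$ contains a conjugate of $g$.
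\end{proof}

\subsection{Points generating their fibers}
The proof of the following proposition applies to division points the Frattini argument of Serre \cite[Section 10.6]{serreMW}.

\begin{prop}\label{propgood} After a finite extension of $k$, there is a nonempty open subset $\mathcal{G}\subset U(k)$ with the following properties.

(a) For any $x\in\mathcal{G}$ and any $i$, the point $\tau_i(x)$ generates a Zariski dense subgroup of the abelian variety $A_{i,\pi_i(x)}$.

(b) Any nonempty open subset of $\mathcal{G}$ is Zariski dense in $X$.
\end{prop}
\begin{proof} Fix a prime $\ell$. For a geometric point $x$ of $U$, the sequences $(a_j)_{j\geq0}$ of points of $A_{i,\pi_i(x)}$ such that
$$a_0=\tau_i(x),\quad \ell a_{j+1}=a_j,$$
form a torsor $\mathcal{T}_{i,x}$ under the Tate module $T_\ell A_{i,\pi_i(x)}$. These torsors are the fibers of a tower of finite \'etale covers of $U$, so that $\pi_1(U,x)$ acts on $\prod_i\mathcal{T}_{i,x}$ by affine transformations. Its image $\Pi$ is a compact $\ell$-adic Lie group. The Frattini subgroup $\Phi\subset\Pi$ is therefore open, and no proper closed subgroup of $\Pi$ surjects onto $\Pi/\Phi$ (see {\it loc. cit.}). Let $\widetilde{U}'\rightarrow U'$ be the connected Galois \'etale cover with group $\Pi/\Phi$.

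Choose a dominant generically finite rational map $U'\dashrightarrow\mathbb{A}_k^{{\rm dim}\,X}$. Hilbert's irreducibility theorem, applied to $\widetilde{U}'\dashrightarrow\mathbb{A}_k^{{\rm dim}\,X}$, gives a closed point $x_0\in U'$ whose fiber in $\widetilde{U}'$ is integral. The absolute Galois group of $k(x_0)$ surjects onto $\Pi/\Phi$, hence onto $\Pi$. Replacing $k$ by $k(x_0)$ thus leaves $\Pi$ unchanged. We make this extension, choose the model of Section \ref{seccong} over the new field, and define $\mathcal{G}$ as the set of $x\in U'(k)$ whose fiber in $\widetilde{U}'$ is integral. It is nonempty, and it is open by Lemma \ref{lemmasemicont}. For $x\in\mathcal{G}$, the homomorphism ${\rm Gal}(\overline{k}/k)\rightarrow\Pi$ defined by $x$ is surjective.

Let us prove (a). Let $F$ be the fiber of $P_i\rightarrow B_i$ through $x$, and $A=A_{i,\pi_i(x)}$. By (\ref{eqtau}), the map $\tau_i:F\rightarrow A$ is multiplication by $d_i$ up to translations. As $\pi_1((F\cap U)_{\overline{k}})$ surjects onto $\pi_1(F_{\overline{k}})$, it acts on $\mathcal{T}_{i,x}$ as the group of translations by $d_iT_\ell A$. It follows that, for any $t\in d_iT_\ell A$, some $\gamma\in{\rm Gal}(\overline{k}/k)$ acts on $\mathcal{T}_{i,x}$ as the translation by $t$.

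Let $A'\subset A$ be the identity component of the Zariski closure of $\mathbb{Z}\tau_i(x)$, and let $m>0$ be such that $m\tau_i(x)\in A'(k)$. The element $\gamma$ acts trivially on $T_\ell A$, and acts as the translation by $mt$ on the torsor of division sequences of $m\tau_i(x)$. In this torsor, the sequences contained in $A'$ form a Galois stable coset of $T_\ell A'$. So $mt\in T_\ell A'$. Thus $md_iT_\ell A\subset T_\ell A'$, and $A'=A$.

For (b), let $\mathcal{W}\subset\mathcal{G}$ be open and nonempty. By (a) and Lemma \ref{lemmamove}, its Zariski closure in $U_{\overline{k}}$ contains $s_i(\mathcal{W})$ for every $i$. This closure is saturated by (\ref{eqclosure}), and it meets $U'$. We conclude by Lemma \ref{lemmachain}.
\end{proof}

\subsection{Ramification along the fibers}
We keep the field $k$ and the set $\mathcal{G}$ of Proposition \ref{propgood}. Let $L/k(X)$ be any finite Galois extension, with group $G$, and let $W_i$ be the normalization of $P_i$ in $L$. For a prime divisor $E\subset W_i$, let $I_E\subset G$ be its inertia group, that is, the subgroup fixing $E$ pointwise. We define $N_i\subset G$ as the subgroup generated by the groups $I_E$, for all $E$ dominating $B_i$. It is a normal subgroup.

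By purity of the branch locus and properness of $P_i\rightarrow B_i$, the cover $W_i/N_i\rightarrow P_i$ is \'etale above a dense open set of $B_i$. Furthermore, the general fiber of $W_i\rightarrow B_i$ is normal. We can thus choose $V$ as in Section \ref{seccong}, small enough that
\begin{equation}\label{eqV} W_{i,b}\ \mbox{is normal and}\ W_{i,b}/N_i\rightarrow P_{i,b}\ \mbox{is \'etale, for all $i$ and all}\ b\in\pi_i(V).
\end{equation}
Note that quotients by finite groups commute with passage to fibers, as the characteristic is $0$.

\begin{prop}\label{propinertia} For each $i$, any nonempty open set $\mathcal{W}\subset\mathcal{G}\cap V(k)$ contains a point $y$ such that $G_y\supset N_i$.
\end{prop}
\begin{proof} We drop the index $i$. Let $x\in\mathcal{W}$ and $b=\pi(x)$. We identify $P_b$ with the abelian variety $A_b$ by taking $x$ as origin. By Lemma \ref{lemmamove} and Proposition \ref{propgood}(a), $\mathcal{W}$ contains a Zariski dense subgroup $\Omega=\mathbb{Z}\,m\tau(x)$ of $A_b(k)$.

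Let $k'$ be a finite extension of $k$ over which there is a rational point $w_0\in W_b$ above $x$. The connected component $W'$ of $(W_b)_{k'}$ through $w_0$ is normal and geometrically integral. It surjects onto $(A_b)_{k'}$, since $G$ permutes transitively the components of $(W_b)_{k'}$.

We claim that every prime divisor $E\subset W$ dominating $B$ meets $W'$. Indeed, let $W\rightarrow B'\rightarrow B$ be the Stein factorization. The scheme $B'$ is integral and finite over $B$, so the proper morphism $E\rightarrow B'$ is surjective. As $W'_{\overline{k}}$ is the support of a geometric fiber of $W\rightarrow B'$, the claim follows.

Each of the groups $I_E$ generating $N$ thus fixes a point of $W'(\overline{k})$. In particular $N$ preserves $W'$. By (\ref{eqV}), $A':=W'/N$ is a connected \'etale cover of $(A_b)_{k'}$. With the image of $w_0$ as origin, it is an abelian variety and $\lambda:A'\rightarrow(A_b)_{k'}$ is an isogeny. The group
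$$\Omega'=\lambda^{-1}(\Omega)\cap A'(k')$$
is Zariski dense in $A'$, because it contains $\mu(\Omega)$ for an isogeny $\mu$ such that $\lambda\circ\mu$ is multiplication by ${\rm deg}\,\lambda$.

Let $M\subset N$ be a proper subgroup. As $N$ acts freely on the part of $W'$ above $V$, the cover $W'/M\rightarrow A'$ has degree $[N:M]$. If it were \'etale, all its geometric fibers would have $[N:M]$ points, and the stabilizer in $N$ of any point of $W'(\overline{k})$ would be contained in $M$. By the claim $M$ would contain all the groups $I_E$, which is absurd. Theorem \ref{theoCDJLZ} therefore gives $c\in\Omega'$ which does not lift to a $k'$-point of $W'/M$ for any proper subgroup $M\subset N$.

Let $y=\lambda(c)\in\Omega\subset\mathcal{W}$, and let $w\in W'(\overline{k})$ lie above $c$. The group
$$M=\{g\in N\ |\ gw\in{\rm Gal}(\overline{k}/k')\,w\}$$
is contained in $G_y$, and the image of $w$ in $W'/M$ is a $k'$-point above $c$. Hence $M=N$.
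\end{proof}

\begin{proof}[Proof of Theorem \ref{theogeneral}] We show that $X$ has the Hilbert property over the field $k$ of Proposition \ref{propgood}. Given finitely many $f_j:Y_j\rightarrow X$, take for $L$ a Galois extension of $k(X)$ containing all the fields $k(Y_j)$. If $V$ is small enough and $x\in V(k)$ satisfies $G_x=G$, each fiber $f_j^{-1}(x)$ is integral of degree ${\rm deg}\,f_j\geq2$, hence has no $k$-point. As $V$ can be taken arbitrarily small, it suffices to find one such $x$ for every $V$ satisfying (\ref{eqV}).

The open set $\mathcal{G}\cap V(k)$ is nonempty by Proposition \ref{propgood}(b). Choose in it a point $x$ for which $C:=C(x)$ has maximal cardinality. By Lemma \ref{lemmasemicont}, $C(y)=C$ for all $y$ in a neighborhood $\mathcal{W}\subset\mathcal{G}\cap V(k)$ of $x$. For each $i$, Proposition \ref{propinertia} provides $y\in\mathcal{W}$ such that $G_y$, hence each conjugate of $G_y$, contains the normal subgroup $N_i$. It follows that $CN_i=C$ for every $i$, and thus
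\begin{equation}\label{eqCN} CN=C,\quad{\rm where}\ N=N_1\cdots N_r.
\end{equation}

By assumption (i), $N$ contains the inertia groups above all the prime divisors of $X$. The normalization of $X$ in $L^N$ is thus \'etale over $X$ by purity, and by assumption (ii) it is of the form $X_{k_1}$ for a finite Galois extension $k_1$ of $k$. Its fiber over $x$ is ${\rm Spec}\,k_1$, which is integral. This means that $G_xN=G$. As $G_x\subset C$, (\ref{eqCN}) gives $C=G$, and $G_x=G$ by Jordan's theorem.
\end{proof}

\begin{rema}{\rm The field was extended only once, in order to make $\mathcal{G}$ nonempty. Note also that the last argument can be run in any nonempty open subset of $\mathcal{G}$. Hence any point of $\mathcal{G}$ can be approximated, modulo finitely many maximal ideals, by points whose fiber in a given cover is integral.}
\end{rema}

\section{Hyper-K\"ahler manifolds}\label{sechk}

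\subsection{Manifolds admitting two Lagrangian fibrations}
Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. The form $q$ has signature $(1,\rho(X)-1)$ on ${\rm NS}(X)$. A birational map between hyper-K\"ahler manifolds is an isomorphism in codimension $1$ and induces an isometry for $q$. The general fiber of a Lagrangian fibration is an abelian variety of dimension $n$, and Lagrangian classes are isotropic (see \cite{matsu}).

\begin{lemm}\label{lemmahk} (a) Let $\pi:X'\rightarrow B$ be as in Definition \ref{defilag}, with class $l$. A prime divisor $D\subset X_\mathbb{C}$ such that $q(D,l)\neq0$ dominates $B$.

(b) If $X$ has at least two Lagrangian classes, then $Z_X$ is a finite union of prime divisors of negative square.
\end{lemm}
\begin{proof} (a) We can assume $X'=X_\mathbb{C}$. The class $l^n$ is a multiple of the class of a general fiber. So if $D$ does not dominate $B$, then $\int l^nD^n=0$. Comparing the coefficients of $t^n$ in the Fujiki relation
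$$\int(tl+D)^{2n}=c_X\,\big(2t\,q(l,D)+q(D)\big)^n,\quad c_X>0,$$
we get $q(l,D)=0$.

(b) Two distinct Lagrangian classes span a plane of signature $(1,1)$, whose orthogonal complement in ${\rm NS}(X)_\mathbb{R}$ is negative definite. The classes of the components of $Z_X$ are nonzero vectors of this complement. Distinct prime divisors satisfy $q(D,D')\geq0$ (see \cite{boucksom}), and in a negative definite space a family of nonzero vectors with this property is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}] Choose Lagrangian classes $l_1,\ldots,l_r$ which span the subspace of ${\rm NS}(X)_\mathbb{Q}$ generated by all of them, with fibrations $\pi_i:X_i\rightarrow B_i$. Each $X_i$ is the Proj of the section ring of a line bundle on $X_\mathbb{C}$, and $\pi_i$ is given by a complete linear system. As $H^1(X,\mathcal{O}_X)=0$, all line bundles on $X_\mathbb{C}$ are defined over $\overline{k}$. So are the components of $Z_X$, each of which is the only member of its linear system. After a finite extension, we can assume that $Z_X$, the birational maps $X\dashrightarrow X_i$ and the fibrations $\pi_i$ are defined over $k$.

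Over a dense open set of $B_i$, the morphism $\pi_i$ is a torsor under an abelian scheme. We thus have $r$ abelian fibrations on $X^0:=X\setminus Z_X$. A prime divisor $D$ of $X^0_{\overline{k}}$ satisfies $q(\overline{D},l_i)\neq0$ for some $i$. By Lemma \ref{lemmahk}(a), and because $X\dashrightarrow X_i$ is an isomorphism in codimension $1$, it is horizontal for $\pi_i$. As $X^0_\mathbb{C}$ is simply connected, Theorem \ref{theogeneral} applies to $X^0$. Hence $X^0$, and therefore $X$, has the potential Hilbert property.
\end{proof}

\subsection{The known deformation types}
In this subsection we work over $\mathbb{C}$. A prime divisor $E\subset X$ is called exceptional if $q(E)<0$. We need the following facts, for which we refer to \cite[Sections 5 and 6]{markman}.

The reflection in an exceptional divisor preserves the lattice $\Lambda=H^2(X,\mathbb{Z})$. If $\delta$ is the primitive class on the ray of $[E]$, then $q(\delta)$ divides $2q(\delta,\Lambda)$, so that
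\begin{equation}\label{eqbound} -a\leq q(\delta)<0,\quad{\rm where}\ a=2\,|{\rm disc}\,\Lambda|.
\end{equation}
These reflections generate a group $W_X$ acting on the positive cone of ${\rm NS}(X)_\mathbb{R}$, with fundamental chamber
$$\mathcal{D}_X=\{x\ |\ q(x,E)>0\ \mbox{for all exceptional}\ E\}.$$
The monodromy operators which are Hodge isometries induce a finite index subgroup $\Gamma\subset O({\rm NS}(X))$, in which $W_X$ is normal. The stabilizer of $\mathcal{D}_X$ in $\Gamma$ is induced by birational automorphisms of $X$.

The deformation type enters through the following case of the SYZ conjecture. We refer to \cite{matsuiso} for the $K3^{[n]}$ and generalized Kummer types, where it builds on work of Bayer-Macr\`i, Markman and Yoshioka, and to \cite{MR}, \cite{MO} for O'Grady's types.

\begin{theo}\label{theoSYZ} Let $X$ be a projective hyper-K\"ahler manifold of known deformation type. A primitive isotropic class $l\in{\rm NS}(X)$ such that $q(l,D)\geq0$ for all effective divisors $D$ is Lagrangian.
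\end{theo}

\begin{lemm}\label{lemmaexist} Let $X$ be of known deformation type, with a nonzero isotropic class in ${\rm NS}(X)$. Then $X$ has a Lagrangian class. If moreover $X$ has no exceptional divisor, it has at least two Lagrangian classes and $Z_X$ is empty.
\end{lemm}
\begin{proof} Let $h$ be ample, and let $l$ be a primitive isotropic class with $q(l,h)>0$. A prime divisor $D$ which is not exceptional lies in the closure of the positive cone, so $q(l,D)\geq0$. Choose $l$ such that $q(l,h)$ is minimal. If $q(l,E)<0$ for some exceptional $E$, the reflection in $E$ would decrease $q(l,h)$. So Theorem \ref{theoSYZ} applies to $l$.

If there is no exceptional divisor, Theorem \ref{theoSYZ} applies to every primitive isotropic class with $q(l,h)>0$. There are two such classes in the plane spanned by $l$ and $h$, and $Z_X$ is empty by Lemma \ref{lemmahk}(b).
\end{proof}

To bound the remaining lattices we use Nikulin's theory of reflective lattices, as is done in \cite{GM1} for surfaces. Let $N$ be a lattice of signature $(1,\rho-1)$. Let $\mathcal{M}$ be a fundamental chamber, in the positive cone, of the group generated by all the reflections of $N$ in vectors of negative square, and let $A(\mathcal{M})\subset O(N)$ be its stabilizer. One says that $N$ is {\it reflective} if some nonzero vector of $N$ has a finite orbit under $A(\mathcal{M})$. (This includes the elliptic, parabolic and hyperbolic types of \cite{nikulin}.)

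\begin{theo}\label{theonik} (Nikulin \cite{nikulin}, see also \cite{GN}) For each $\rho\geq3$, there are only finitely many reflective lattices of rank $\rho$, up to isometry and multiplication of the form by a positive rational number.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theoknown}] Case \ref{casenoexc} follows from Lemma \ref{lemmaexist} and Theorem \ref{theomain}.

Let $\mathcal{F}$ be the set of isometry classes of reflective integral lattices of rank between $3$ and ${\rm rank}\,\Lambda$ which contain a vector $\delta$ satisfying (\ref{eqbound}). This last condition bounds the scaling factor, so $\mathcal{F}$ is finite by Theorem \ref{theonik}. Assume that $\rho(X)\geq3$ and that Theorem \ref{theomain} does not apply to $X$. We have to show that $N={\rm NS}(X)$ belongs to $\mathcal{F}$.

By Lemma \ref{lemmaexist}, $X$ has an exceptional divisor, so $N$ contains a vector satisfying (\ref{eqbound}). Furthermore, either $X$ has exactly one Lagrangian class, which we denote by $v$, or it has at least two and $Z_X$ is a nonzero divisor, whose class we denote by $v$. In both cases $v\neq0$, and $v$ is invariant under the birational automorphisms of $X$.

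As $W_X$ is generated by reflections of $N$, we can choose $\mathcal{M}\subset\mathcal{D}_X$. An element of $\Gamma\cap A(\mathcal{M})$ normalizes $W_X$, hence permutes its chambers. Since it preserves $\mathcal{M}$, it preserves $\mathcal{D}_X$. It is therefore induced by a birational automorphism, and it fixes $v$. As $\Gamma\cap A(\mathcal{M})$ has finite index in $A(\mathcal{M})$, the lattice $N$ is reflective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corodense}] Let $h\in\Lambda$ be the polarization and $e=q(h)$. For a primitive isotropic vector $f\in\Lambda$ with $m:=q(h,f)\neq0$, let $N_f$ be the saturation of $\mathbb{Z}h+\mathbb{Z}f$. Write $N_f=\mathbb{Z}h'+\mathbb{Z}f$ and $h=uh'+vf$. Then $u$ divides $q(h)=e$, so $eN_f\subset\mathbb{Z}h+\mathbb{Z}f$. Suppose $\delta\in N_f$ satisfies (\ref{eqbound}), and write $e\delta=\alpha h+\beta f$. We have $\beta\neq0$ and
$$-e^2a\leq\alpha(\alpha e+2\beta m)<0.$$
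Both factors are then at most $e^2a$ in absolute value, which gives $2|m|\leq e^2a(1+e)$. For all larger $|m|$, a manifold with N\'eron-Severi lattice $N_f$ has no exceptional divisor, and case \ref{casenoexc} of Theorem \ref{theoknown} applies to it.

Such manifolds correspond to the very general points of the hyperplane section $f^\perp$ of the period domain of $h^\perp$. By the local Torelli theorem, it remains to see that these hyperplane sections are dense. The map $f\mapsto \frac{e}{m}f-h$ identifies the isotropic lines of $\Lambda_\mathbb{Q}$ not orthogonal to $h$ with the rational points of the affine quadric $\{q=-e\}\subset h^\perp$. This quadric has a rational point since $\Lambda$ is indefinite of rank $\geq5$, so its rational points are dense in its real points. Every period point is orthogonal to a real point of the quadric. Hence the union of all the sections $f^\perp$ is dense. Those for which $|m|$ is bounded are defined by vectors of fixed square and bounded denominator, so they form a locally finite family, and the union of the others is still dense.
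\end{proof}

\end{document}
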